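\documentclass{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newcommand{\al}{\alpha}\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}\newcommand{\tf}{\mathfrak{t}}\newcommand{\mf}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cK}{\mathcal{K}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\tA}{\widetilde{A}}\newcommand{\tR}{\widetilde{R}}\newcommand{\tH}{\widetilde{H}}
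\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Supp}{Supp}

\title{Signatures of Simple Weight Modules over Quantized Coulomb Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the quantized Coulomb branch attached to a reductive group with simply connected derived group and an arbitrary representation, together with a natural family of involutions. We determine which simple weight (Gelfand--Tsetlin) modules are pseudo-unitarizable, compute the signature of the invariant form on every weight space, and obtain a necessary and sufficient condition for unitarizability. No genericity or integrality of the weights is assumed. For real weights the form always exists, and its signature is, up to an explicit sign, an alternating count of the Jordan blocks of the Casimir element. The results apply in particular to all simple Gelfand--Tsetlin modules over $\mathfrak{gl}_n$ and all real forms $\mathfrak{u}(p,q)$.
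\end{abstract}

\section{Introduction}
Three questions arise for a simple module $V$ over a complex $\ast$-algebra. Is $V$ pseudo-unitarizable, that is, does it carry a non-degenerate invariant Hermitian form? If so, what is the signature of the form? And when is the form definite?

For weight modules, Mazorchuk and Turowska \cite{MT} reduced the first question to self-duality. Hartwig \cite{H1} settled it on real orbits for generalized Weyl algebras of rank one, and computed the index for several families of simple modules. Twisted generalized Weyl algebras were treated in \cite{MT2} and, for a family of rank two, in \cite{H2}. In the signature formulas of \cite{H1,H2} the weight spaces are one-dimensional, so that only signs have to be found.

The quantized Coulomb branches of Braverman, Finkelberg and Nakajima \cite{BFN} are non-abelian counterparts of these algebras. There is one for each reductive group $G$ and representation $N$, and $G=\C^\times$ gives the generalized Weyl algebras over $\C[x]$. Other examples are the central quotients of $U(\mathfrak{gl}_n)$ and of finite $W$-algebras of type $A$, simply laced truncated shifted Yangians \cite{BFN2,Wee,WWY}, and spherical cyclotomic rational Cherednik algebras \cite{KN}. Their simple weight modules, usually called Gelfand--Tsetlin modules, were classified by Webster \cite{Web}; see also \cite{KTWWY,SW}. The weight spaces can now be large, and the commutative subalgebra acts on them with Jordan blocks.

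Signatures have been known for special classes of modules. Gelfand--Tsetlin bases were used to construct unitarizable $\mathfrak{u}(p,q)$-modules in \cite{GG,Mo}, and to compute signatures of highest weight modules with such a basis in \cite{Ve}. For highest weight and Harish-Chandra modules over reductive Lie algebras, signatures are obtained by deforming standard modules \cite{Wa,Y,ALTV}; see \cite{BC} for Hecke algebras. To our knowledge, no signature formula for general simple Gelfand--Tsetlin modules has appeared, even for $\mathfrak{gl}_n$.

We assume that the derived group of $G$ is simply connected, as it is in all the examples above, and answer the three questions for every simple weight module $V$.
\begin{enumerate}
\item[1)] If the weights of $V$ are real, then $V$ is pseudo-unitarizable, and on each weight space
\[
\sig(V_\la)=s(\la)\,i^{\,d(\la)-\delta}\,(n_1-n_3+n_5-\cdots).
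\]
Here $n_k$ is the number of Jordan blocks of size $k$ of the Casimir element on $V_\la$. The sign $s(\la)$ and the integer $d(\la)$ are explicit and independent of $V$, and $\delta$ is a constant. The last factor is also the graded dimension of $V_\la$ evaluated at $i=\sqrt{-1}$. See Theorem \ref{thm:real}.
\item[2)] In contrast to rank one, an infinite orbit of weights can be stable under conjugation without being real. Theorem \ref{thm:main} covers all orbits. It decides pseudo-unitarizability and gives the signature, with the graded dimension replaced by the graded trace of an involution.
\item[3)] Both theorems give necessary and sufficient conditions for unitarizability.
\end{enumerate}

The proof compares the invariant form with the Poincar\'e pairing of certain projective bundles over flag varieties. An auxiliary mass parameter plays the role of the hyperplane class, and the signs come from the Hodge--Riemann relations of de Cataldo and Migliorini \cite{dCM}. For real groups, the idea that Hodge theory governs signatures is due to Schmid and Vilonen \cite{SV}; compare also \cite{Wi}. We do not treat $q$-deformed Coulomb branches.

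Sections \ref{sec:setup} and \ref{sec:forms} introduce the algebras, the involutions and the forms. Section \ref{sec:class} derives the classification of simple modules in a version that lets us follow the involution. The main theorems are proved in Section \ref{sec:main}, and Section \ref{sec:ex} contains examples.

\section{Setup}\label{sec:setup}
We fix the following data:
\begin{itemize}
\item a connected complex reductive group $G$ with simply connected derived group, with Cartan subalgebra $\tf$, roots $\Phi\supseteq\Phi^+$, Weyl group $W$ and cocharacter lattice $\tf_\Z\subset\tf$;
\item a finite-dimensional $G$-module $N=\bigoplus_{c\in\C}N_c$ with $N_{\bar c}\simeq N_c$ (the numbers $c$ are the \emph{masses});
\item a character $\kappa$ of $G$, viewed as a linear function on $\tf$.
\end{itemize}
Let $\Psi$ be the multiset of affine functions $\psi=\dot\psi+c$ on $\tf$, where $\dot\psi$ runs through the weights of $N_c$. Let $m$ be a further variable and put
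\[R=\C[\tf]^W,\qquad S=\C[\tf][m],\qquad \tR=S^W.\]
Complex conjugation on $\tf$ is taken with respect to $\tf_\R=\tf_\Z\otimes\R$. For a function $f$ we write $\bar f(x,m)=\overline{f(\bar x,\bar m)}$. With $\Gamma$ denoting Euler's function, set
\[
\ga=\prod_{\psi\in\Psi}\Gamma(\psi+m),\qquad
\rho_0=\prod_{\al\in\Phi}\Gamma(1+\al)=\prod_{\al\in\Phi^+}\frac{\pi\al}{\sin\pi\al},\qquad
\rho=\rho_0\ga .
\]
These functions are fixed by $W$ and by conjugation. A shift by $\nu\in\tf_\Z$ multiplies each of them by a rational function.

\subsection{The algebra}
For $\nu\in\tf_\Z$ let $(u_\nu f)(x,m)=f(x+\nu,m)$. Let $\cK$ be the algebra of finite sums $a=\sum_\nu a_\nu u_\nu$ which commute with $W$ and whose coefficients $a_\nu$ are rational functions of $(x,m)$.

\begin{definition}
Put
\[\cO=\{a\in\cK: a(\tR)\subseteq\tR\},\qquad \tA=\{a\in\cO:\ga a\ga^{-1}\in\cO\}.\]
The \emph{quantized Coulomb branch} is $A=\tA/m\tA$.
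\end{definition}
This way of describing Coulomb branches is due to Teleman \cite{T}; see also \cite{Kl}. We match it with \cite{BFN} in Section \ref{sec:BFN}.

\subsection{Local components}
Fix a coset $\La=\la_0+\tf_\Z$. Let $H$ be the centralizer of $\exp(2\pi i\la_0)$ in $G$. By Steinberg's theorem $H$ is connected, so its Weyl group $W_H$ is the stabilizer of $\La$ in $W$. Its root system $\Phi_H$ consists of the roots that are integral on $\La$. Put $\Phi_H^+=\Phi_H\cap\Phi^+$. The set
\[\La^+=\{\la\in\La:\al(\la)\ge0\text{ for all }\al\in\Phi_H^+\}\]
contains one point of each $W$-orbit in $W\La$. For $\la\in\La^+$ with stabilizer $W_\la$, put
\[
S_\la=S^{W_\la},\qquad Z=S^{W_H},\qquad
\Delta_\la=\prod_{\al(\la)\in\Z_{>0}}\al,\qquad
e_\la=\prod_{\psi(\la)\in\Z_{\le0}}(\dot\psi+m).
\]
The total number of linear factors of $\Delta_\la e_\la$ is
\begin{equation}\label{eq:d}
d(\la)=\#\{\al\in\Phi:\al(\la)\in\Z_{>0}\}+\#\{\psi\in\Psi:\psi(\la)\in\Z_{\le0}\}.
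\end{equation}
The $Z$-module $S_\la$ is free of finite rank. By equivariant Poincar\'e duality on a flag variety of $H$,
\begin{equation}\label{eq:pair}
(f,h)_\la=\sum_{w\in W_H/W_\la}w(fh/\Delta_\la)
\end{equation}
is a perfect pairing $S_\la\times S_\la\to Z$.

A hat denotes completion at the origin. Let $\mf_\la\subset\tR$ be the ideal of the point $(\la,0)$. For a $W$-invariant function $f$ put $f_\la(x,m)=f(\la+x,m)$. This identifies the $\mf_\la$-adic completion of $\tR$ with $\widehat S_\la$. Note that $\Delta_\la(\rho_0)_\la$ and $e_\la\ga_\la$ are units of $\widehat S_\la$. For $a\in\cK$ and $\mu\in\La^+$ we have
\begin{equation}\label{eq:comp}
(af)_\mu=\sum_{\la\in\La^+}a_{\mu\la}f_\la,\qquad\text{where}\quad
a_{\mu\la}=\sum_{w\in W_H/W_\la}a_{w\la-\mu}(\mu+x,m)\,w .
\end{equation}
These \emph{local components} are $Z$-linear and multiply like the entries of a matrix.

\begin{lemma}\label{lem:local}
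An element $a\in\cK$ lies in $\cO$ iff, for all cosets $\La$, all $\la,\mu\in\La^+$ and all $m_0\in\C$, the operator $a_{\mu\la}$ takes $W_\la$-invariant power series in $(x,m-m_0)$ to power series. In particular, elements of $\cO$ preserve $W$-invariant entire functions, and their coefficients have poles only on the hyperplanes $\al+j=0$ with $\al\in\Phi$, $j\in\Z$.
\end{lemma}
\begin{proof}
The expansions of an element of $\tR$ at finitely many $W$-orbits can be prescribed independently to any order. Ideals in a power series ring are closed. After clearing denominators in \eqref{eq:comp}, these two facts show that the condition is necessary. Conversely, the condition makes $af$ regular everywhere when $f$ is invariant and entire. If $\mu$ lies on none of the listed hyperplanes, then $W_H=1$, so each local component is a single coefficient of $a$.
\end{proof}

\subsection{The involution}
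Define a conjugate-linear anti-automorphism of $\cK$ of order two by
\begin{equation}\label{eq:star}
a^\ast=\sum_\nu(-1)^{\kappa(\nu)}\rho^{-1}u_{-\nu}\,\bar a_\nu\,\rho .
\end{equation}
On $\tR$ it is given by $f^\ast=\bar f$.

\begin{proposition}
The involution $\ast$ preserves $\tA$. Hence $A$ is a $\ast$-algebra.
\end{proposition}
\begin{proof}
For $\tau\in\{\rho_0,\rho\}$ put $a^\tau=\sum_\nu\tau^{-1}u_{-\nu}a_\nu\tau$. For $f\in S_\la$ and $h\in S_\mu$ we have
\begin{equation}\label{eq:adj}
\sum_{v\in W_H/W_\mu}v\big((a_{\mu\la}f)\,h\,\tau_\mu\big)=
\sum_{w\in W_H/W_\la}w\big(f\,((a^\tau)_{\la\mu}h)\,\tau_\la\big).
\end{equation}
Indeed, both sides equal $\sum_{v,w}(a_{w\la-v\mu}\tau)(v\mu+x,m)\,w(f)\,v(h)$. So $(a^{\rho_0})_{\la\mu}$ is, up to units, the adjoint of $a_{\mu\la}$ for the perfect pairings \eqref{eq:pair}. By Lemma \ref{lem:local}, $a\mapsto a^{\rho_0}$ preserves $\cO$.

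For $a\in\tA$ it follows that $a^\rho=(\ga a\ga^{-1})^{\rho_0}$ and $\ga a^\rho\ga^{-1}=a^{\rho_0}$ lie in $\cO$. Thus $a^\rho\in\tA$. Finally, $\tA$ is stable under complex conjugation of coefficients and, by Lemma \ref{lem:local}, under conjugation by $e^{\pi i\kappa}$.
\end{proof}

\subsection{Relation to the convolution algebra}\label{sec:BFN}
For $\nu\in\tf_\Z$ put
\[
p_\nu=\prod_{\psi\in\Psi}\ \prod_{0\le j<\dot\psi(\nu)}(\psi+m+j),\qquad
q_\nu=\prod_{\al\in\Phi}\ \prod_{0\le j<\al(\nu)}(\al+j).
\]
Let $\cA$ be the algebra attached in \cite{BFN} to $G$ and the dual of $N$, at $\hbar=1$, with the masses specialized except for an overall mass $m$. After normalizing the masses, abelianization embeds $\cA$ in $\cK$ with the following properties; see \cite[\S\S4--6]{BFN} and \cite[Theorem B]{Web}.
\begin{enumerate}
\item[(a)] We have $\cA\subseteq\cO$, and $p_\nu$ divides the numerator of $a_\nu$ for all $a\in\cA$ and all $\nu$.
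\item[(b)] For dominant $\nu$ and $f\in S^{W_\nu}$, some $a\in\cA$ has $a_\nu=fp_\nu/q_\nu$ and involves only shifts conjugate to dominant coweights $\le\nu$.
\end{enumerate}

\begin{proposition}
$\cA=\tA$.
\end{proposition}
\begin{proof}
The coefficient of $u_\nu$ in $\ga a\ga^{-1}$ is $a_\nu\cdot u_\nu(p_{-\nu})/p_\nu$. The factors of $u_\nu(p_{-\nu})$ and of $p_\nu$ are monic in $m$ and have different linear parts, so these two polynomials are coprime. By Lemma \ref{lem:local}, all elements of $\tA$ therefore have the divisibility property in (a).

Conversely, let $a\in\cO$ have this property and let $f\in\tR$. The rational function $\ga a\ga^{-1}f$ has poles only on root hyperplanes. It is also $\ga$ times an entire function, so it is a polynomial. Hence $\cA\subseteq\tA$.

Now let $a\in\tA$, and let $\nu$ be maximal among the dominant coweights with $a_\nu\ne0$. Take a generic point $\mu$ of a hyperplane $\al+j=0$, where we may assume $\al(\nu)\ge0$. Then $W_H=\{1,s_\al\}$, and $s_\al(\mu+\nu)=\mu+\nu'$ with $\nu'=\nu-(\al(\nu)-j)\al^\vee$. Apply Lemma \ref{lem:local}. If $j=\al(\nu)$, then $a_\nu$ is regular at $\mu$. Otherwise $a_\nu+a_{\nu'}$ and $(\al+j)(a_\nu-a_{\nu'})$ are regular there, so a pole is simple and requires $a_{\nu'}\neq0$.

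If $j<0$ or $j>\al(\nu)$, then $\nu$ lies strictly between $\nu'$ and $s_\al\nu'$, and $a_{\nu'}=0$ by maximality. Thus $q_\nu a_\nu\in p_\nu S^{W_\nu}$. Subtracting an element from (b) and using induction, we get $a\in\cA$.
\end{proof}

\section{Admissible forms}\label{sec:forms}
\subsection{Weight modules and forms}
A \emph{weight module} is an $A$-module $V$ on which $R$ acts locally finitely. It is the direct sum of the generalized eigenspaces $V_\la$, $\la\in\tf/W$. Its support $\Supp(V)$ is the set of $\la$ with $V_\la\ne0$. An \emph{orbit} is the image in $\tf/W$ of a coset $\La$, and we identify it with $\La^+$. We will see that a simple weight module has finite-dimensional weight spaces and is supported in one orbit.

\begin{definition}
A sesquilinear form $F$ on $V$ is \emph{admissible} if $F(av,v')=F(v,a^\ast v')$ for all $a\in A$ and $v,v'\in V$. We call $V$ \emph{pseudo-unitarizable} if some admissible form is non-degenerate, and \emph{unitarizable} if some admissible form is positive definite. The \emph{signature} of a Hermitian form of index $(n_+,n_-)$ is $n_+-n_-$.
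\end{definition}

\subsection{Symmetric and real orbits}
Since $f^\ast=\bar f$ on $R$, an admissible form satisfies $F(V_\la,V_\mu)=0$ unless $\mu\in W\bar\la$. Following \cite{H1}, call the orbit \emph{symmetric} if $\bar\La\subseteq W\La$, and \emph{real} if $\La\subset\tf_\R$. Only symmetric orbits can support a nonzero admissible form.

Let the orbit be symmetric. The elements $w\in W$ with $w\bar\La=\La$ form a coset of $W_H$ and preserve $\Phi_H$. Exactly one of them, which we call $\theta$, preserves $\Phi_H^+$. Its square lies in $W_H$ and preserves $\Phi_H^+$, so $\theta^2=1$. On a real orbit $\theta=1$. Conjugation acts on $\La^+$ by $\la\mapsto\la^\ast=\theta\bar\la$, and
\begin{equation}\label{eq:theta}
\theta(\Delta_\la)=\Delta_{\la^\ast},\qquad\theta(e_\la)=e_{\la^\ast},\qquad d(\la)=d(\la^\ast).
\end{equation}

\subsection{The sign of a weight}
Consider the unit
\[z_\la=(-1)^{\kappa(\la-\la_0)}\Delta_\la e_\la\rho_\la\in\widehat S_\la .\]
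On a symmetric orbit $\kappa(\la^\ast-\la)$ is both an integer and purely imaginary, so it vanishes. Hence $\theta(\bar z_\la)=z_{\la^\ast}$.

\begin{lemma}\label{lem:sign}
If $\la=\la^\ast$, then $z_\la(0)$ is real, with sign
\begin{equation}\label{eq:s}
s(\la)=(-1)^{\kappa(\la-\la_0)}\prod_{\al(\la)\in\R_{>0}}(-1)^{\lfloor\al(\la)\rfloor}\prod_{\psi(\la)\in\R_{\le0}}(-1)^{\lfloor\psi(\la)\rfloor}.
\end{equation}
\end{lemma}
\begin{proof}
The multisets $\{\al(\la)\}$ and $\{\psi(\la)\}$ are stable under conjugation, so their non-real members contribute a positive factor. For $c\ge0$, the leading Laurent coefficient of $\pi y/\sin\pi y$ at $y=c$ has sign $(-1)^{\lfloor c\rfloor}$. That of $\Gamma(y)$ at $y=c$ has sign $(-1)^{\lfloor c\rfloor}$ for $c\le0$ and is positive for $c>0$.
\end{proof}

\section{The classification of simple weight modules}\label{sec:class}
The results of this section are in substance due to Webster \cite{Web}. We include proofs because the signs in our formulas depend on the precise isomorphisms.

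\subsection{The algebra of an orbit}
For $\la,\mu\in\La^+$ put
\[B_{\mu\la}=\{b\in\Hom_Z(S_\la,S_\mu): b(e_\la S_\la)\subseteq e_\mu S_\mu\},\qquad B=\bigoplus_{\la,\mu}B_{\mu\la}.\]
By Galois theory, each $Z$-linear map $S_\la\to S_\mu$ is uniquely a sum $\sum_{w\in W_H/W_\la}b_ww$ with rational coefficients. A $B$-module is always assumed to be the sum of the images of the idempotents $1_\la\in B_{\la\la}$. Let $Z_+$ be the ideal of the origin in $Z$.

\begin{proposition}\label{prop:complete}
The map $a\mapsto a_{\mu\la}$ induces an isomorphism
\[\varprojlim_n\ \tA/(\mf_\mu^n\tA+\tA\mf_\la^n)\simeq\widehat B_{\mu\la}.\]
For $\la,\mu$ in different orbits the left side is zero.
\end{proposition}
\begin{proof}
For $a\in\tA$, both $a_{\mu\la}$ and $\ga_\mu a_{\mu\la}\ga_\la^{-1}$ preserve power series. So $a_{\mu\la}\in\widehat B_{\mu\la}$.

\textbf{Step 1.} We show that the image of $\tA$ is dense. Given $b\in B_{\mu\la}$, let
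\[b'=\sum_wb_w(x-\mu,m)\,u_{w\la-\mu}.\]
This operator commutes with $W_\mu$, and $(b'f)(\mu+x,m)=bf_\la$ for $W$-invariant $f$. Let $f\in\tR$. Then $b'f$ is a polynomial. The rational function $\ga b'\ga^{-1}f$ is regular at $(\mu,0)$, and its denominator divides a polynomial independent of $f$. Hence there is a $g\in S^{W_\mu}$ with $g(\mu,0)\ne0$ such that $g\ga b'\ga^{-1}(\tR)\subseteq S$. For every $p\in gS^{W_\mu}$ we obtain
\[a=\sum_{v\in W/W_\mu}v\,p\,b'\,v^{-1}\in\tA .\]
Choose $p$ congruent to $1$ at $(\mu,0)$, and to $0$ at the other points of its $W$-orbit, to order $n$. By \eqref{eq:comp}, all values of $a_{\mu\la}-b$ then vanish to order $n$. Density follows from the Artin--Rees lemma.

\textbf{Step 2.} Let $U\subset\tA$ be a finitely generated $\tR$-bimodule. Its elements involve finitely many shifts and have a common denominator, so $U$ is finitely generated on either side. Completion is exact. Hence the left $\mf_\mu$-adic completion of $U$ embeds in the space of tuples of expansions $(a_\nu(\mu+x,m))_\nu$.

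The right action of $f\in\tR$ multiplies the entry $\nu$ by $f(\mu+\nu+x,m)$. Completing on the right at $\mf_\la$ therefore selects the entries with $\mu+\nu\in W\la$. There are none if the orbits differ. Otherwise the two-sided completion of $U$ embeds in $\widehat B_{\mu\la}$ as a $\widehat Z$-submodule. By Step 1 and Nakayama's lemma, it is all of $\widehat B_{\mu\la}$ when $U$ is large. Since $\tA$ is the union of the bimodules $U$, the claim follows.
\end{proof}

The finiteness in Step 2 says that $\tR$ is a Harish-Chandra subalgebra of $\tA$. By \cite[Theorem 17]{DFO}, the $\tR$-locally finite $\tA$-modules are then the discrete modules over the category whose morphism spaces are the above limits. On a simple discrete module, the central ideal $Z_+\ni m$ acts locally nilpotently and hence by zero. Thus the simple weight $A$-modules supported in $\La^+$ are exactly the simple $B/Z_+B$-modules, with $av=\sum_\mu a_{\mu\la}v$ for $v\in V_\la$.

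\subsection{Geometric description}
Let $E\subseteq N$ be the $H$-submodule spanned by the weight vectors whose $\psi$ is integral on $\La$. Let $E_\la\subseteq E$ be spanned by those with $\psi(\la)\in\Z_{\le0}$. It is stable under the parabolic subgroup $P_\la\subseteq H$ whose roots satisfy $\al(\la)\le0$. Put
\[X_\la=H\times_{P_\la}E_\la,\qquad \pi_\la:X_\la\to E,\qquad\cL_\la=\pi_{\la\ast}\C[d(\la)].\]
The variety $X_\la$ is smooth of dimension $d(\la)$, and $\pi_\la$ is projective. Only finitely many different $X_\la$ occur.

We work equivariantly for $\tH=H\times\C^\times$, where $\C^\times$ scales $E$ and has equivariant parameter $m$. Then $H^\bullet_{\tH}(X_\la)=S_\la$, with linear functions in degree two. The tangent space at the base point has Euler class $\Delta_\la e_\la$.

\begin{proposition}\label{prop:ext}
The action on equivariant cohomology is an isomorphism $\Ext^\bullet_{\tH}(\cL_\la,\cL_\mu)\simeq B_{\mu\la}$.
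\end{proposition}
\begin{proof}
The submodule $e_\la S_\la$ is the image of the cohomology of $\cL_\la$ with support in $0\in E$. By functoriality, the action lands in $B_{\mu\la}$.

The Ext space is the equivariant Borel--Moore homology of $X_\mu\times_EX_\la$, acting by convolution \cite[\S8.6]{CG}. Order the $H$-orbits in $H/P_\mu\times H/P_\la$ totally, compatibly with closures. They are indexed by double cosets $W_\mu wW_\la$. Over the orbit of $w$, the fibre product is a vector bundle with fibre $E_\mu\cap wE_\la$. These strata have only even homology, so the Ext space is filtered with quotients $S^w:=S^{W_\mu\cap wW_\la w^{-1}}$.

By the localization formula, a class with leading term $f\in S^w$ acts by an operator which involves no larger double coset and whose coefficient of $w$ is
\begin{equation}\label{eq:lead}
\frac{f}{D_w}\cdot\frac{e_\mu}{e(E_\mu\cap wE_\la)} .
\end{equation}
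Here $e(\cdot)$ is the Euler class, and $D_w$ is the Euler class of the tangent space of $P_\mu wP_\la/P_\la$ at $w$. This proves injectivity.

For $E=0$ the map is surjective, because \eqref{eq:pair} is perfect. By \eqref{eq:lead} for $E=0$, any $b\in\Hom_Z(S_\la,S_\mu)$ with largest double coset $w$ therefore has $D_wb_w\in S^w$. For $b\in B_{\mu\la}$, apply this to both $b$ and $e_\mu^{-1}be_\la$. It follows that $D_wb_w$ is divisible by $e_\mu/\gcd(e_\mu,w(e_\la))$.

In each weight space of $E$, one of $E_\mu$ and $wE_\la$ contains the other. Distinct weights $\dot\psi$ give coprime factors $\dot\psi+m$. Hence this gcd equals $e(E_\mu\cap wE_\la)$. So $b_w$ has the form \eqref{eq:lead}, and surjectivity follows by induction.
\end{proof}

\subsection{The classification theorem}
By the decomposition theorem \cite{BBD,BL} we can fix isomorphisms
\begin{equation}\label{eq:dec}
\cL_\la\simeq\bigoplus_{\cI,\,j}V(\cI)_\la^j\otimes\cI[-j].
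\end{equation}
Here $\cI$ runs through the finite set of simple equivariant perverse sheaves that occur for some $\la\in\La^+$. Put $V(\cI)=\bigoplus_{\la,j}V(\cI)_\la^j$. By Proposition \ref{prop:ext},
\begin{equation}\label{eq:Br}
B=\bigoplus_{r\ge0}B^{(r)},\qquad
B^{(r)}_{\mu\la}=\bigoplus_{\cI,\cI'}\Hom\big(V(\cI)_\la,V(\cI')_\mu\big)\otimes\Ext^r_{\tH}(\cI,\cI').
\end{equation}
The ideal $\bigoplus_{r>0}B^{(r)}$ contains $Z_+B$ and is nilpotent modulo $Z_+B$. The quotient $B^{(0)}$ is a sum of matrix algebras. We obtain the following.

\begin{theorem}[cf.\ \cite{Web}]\label{thm:class}
The $V(\cI)$ are the simple weight $A$-modules supported in $\La^+$, and they are pairwise non-isomorphic.
\end{theorem}
In particular, each simple weight module $V$ has a grading $V_\la=\bigoplus_jV_\la^j$, compatible with the Ext grading of $B$.

Fix a $W$-invariant positive definite form $(\cdot|\cdot)$ on $\tf_\R$ which is rational on $\tf_\Z$, and extend it bilinearly to $\tf$. The \emph{Casimir element} is $C=\frac12(x|x)\in R$. The functions $(x|x)$ and $(\operatorname{Im}\la\,|\,x)$ lie in $Z_+$. Therefore $C-C(\la)$ acts on $V_\la$ as the degree two element
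\[\eta_\la=(\operatorname{Re}\la\,|\,x)\in S_\la .\]

\section{Description of the admissible forms on simple weight modules}\label{sec:main}
\subsection{The involution on an orbit}
Put $\langle f,h\rangle_\la=(f/e_\la,h)_\la$. For $b\in B_{\mu\la}$ define $b^\top$ by $\langle bf,h\rangle_\mu=\langle f,b^\top h\rangle_\la$. With respect to the perfect pairings \eqref{eq:pair}, the operator $b^\top$ is the adjoint of $e_\mu^{-1}be_\la$, and $e_\la^{-1}b^\top e_\mu$ is the adjoint of $b$. Hence $b^\top\in B_{\la\mu}$.

On a symmetric orbit, \eqref{eq:theta} shows that $b\mapsto\theta b\theta$ is a graded automorphism of $B$. It commutes with $\top$ and with conjugation. Put $b^\dagger=\theta\bar b^\top\theta$.

Conjugating \eqref{eq:comp} gives $\bar a_{\mu^\ast\la^\ast}=\theta\,\overline{a_{\mu\la}}\,\theta$, where $\bar a=\sum_\nu\bar a_\nu u_\nu$. Applying \eqref{eq:adj} to $\bar a$ and $\tau=\rho$, we find
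\begin{equation}\label{eq:key}
z_{\la^\ast}\,(a^\ast)_{\la^\ast\mu^\ast}=(a_{\mu\la})^\dagger\,z_{\mu^\ast}\qquad\text{for all }a\in\tA .
\end{equation}

\subsection{Hodge--Riemann relations}
The next proposition holds on every orbit.

\begin{proposition}\label{prop:HR}
Let $V$ be a simple weight module. There are an integer $\delta$ and a non-degenerate Hermitian form $Q$ on $V$ such that, for all $\la\in\La^+$:
\begin{enumerate}
\item[(i)] $Q(bv,v')=Q(v,\bar b^\top v')$ for $b\in B$, and $Q(V_\la^j,V_\mu^{j'})=0$ unless $\la=\mu$ and $j+j'=0$;
\item[(ii)] $V_\la^j=0$ unless $d(\la)+j\equiv\delta\pmod 2$, and $\eta_\la^j:V_\la^{-j}\to V_\la^j$ is bijective for $j\ge0$;
\item[(iii)] if $j\ge0$, $0\ne v\in V_\la^{-j}$ and $\eta_\la^{j+1}v=0$, then
\[(-1)^{(d(\la)-j-\delta)/2}\,Q(\eta_\la^jv,v)>0 .\]
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1.} We compactify. Let $\PP=\PP(E\oplus\C)$ and $\overline X_\la=H\times_{P_\la}\PP(E_\la\oplus\C)$. The latter is a smooth projective subvariety of $H/P_\la\times\PP$ of dimension $d(\la)$. Its cohomology is
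\[M_\la=S_\la\big/\big(\C[\tf]^{W_H}_+,\ me_\la\big),\]
and is spanned by classes of type $(p,p)$. Here $m$ is the hyperplane class of $\PP$.

The tangent weights of $H/P_\la$ are the roots of $H$ with $\al(\la)>0$. So $\eta_\la$ is a rational ample class on $H/P_\la$, and $\eta_\la+tm$ is a K\"ahler class on $\overline X_\la$ for all $t>0$.

The algebra $B$ acts on $M=\bigoplus_\la M_\la$. Define a Hermitian form on $M$ by $I(f,h)=\int_{\overline X_\la}f\bar h$ on $M_\la$, with distinct $M_\la$ orthogonal. Integrate first over the fibres of the projective bundle. This shows that $I(f,h)$ is obtained by expanding $\langle f,\bar h\rangle_\la$ in descending powers of $m$, taking the coefficient of $m^0$, and setting $x=0$. Consequently
\begin{equation}\label{eq:Iinv}
I(bf,h)=I(f,\bar b^\top h)\qquad\text{for all }b\in B.
\end{equation}

\textbf{Step 2.} We decompose $M$. Pull an equivariant complex on $E$ back to $(E\oplus\C)\setminus0$ and descend it to $\PP$. This functor preserves perversity and takes $\cL_\la$ to the direct image of $\C_{\overline X_\la}[d(\la)]$. Let $K(\cI)=\bigoplus_kK(\cI)^k$ be the hypercohomology of the image of $\cI$. It does not depend on $\la$. By \eqref{eq:dec},
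\[M_\la=\bigoplus_{j,k}M_\la^{j,k},\qquad M_\la^{j,k}=\bigoplus_\cI V(\cI)_\la^j\otimes K(\cI)^k\subseteq H^{d(\la)+j+k}(\overline X_\la).\]
The part $B^{(r)}$ of \eqref{eq:Br} raises $k$ by $r$. The part $B^{(0)}$ acts on the first tensor factor, and the central element $m$ acts on the second.

Each $K(\cI)$ is nonzero. Indeed, if $V(\cI)_\la\neq0$, the projector onto the $\cI$-part of $\cL_\la$ is a nonzero idempotent on $S_\la$ by Proposition \ref{prop:ext}. By Nakayama's lemma it stays nonzero on $S_\la/Z_+S_\la=M_\la/mM_\la$.

Write $\eta_\la=\sum_r\eta^{(r)}$ according to \eqref{eq:Br}. We use the two hard Lefschetz theorems for the map $\overline X_\la\to\PP$ \cite{BBD}, \cite[\S2.1]{dCM}. The first says that the $j$th power of a relatively ample class identifies the perverse cohomology sheaves of degrees $-j$ and $j$. The second says that an ample class on the base satisfies hard Lefschetz on the hypercohomology of each of these sheaves. Thus, for $j,k\ge0$,
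\begin{equation}\label{eq:HL}
(\eta^{(0)})^j:V(\cI)_\la^{-j}\xrightarrow{\ \sim\ }V(\cI)_\la^j,\qquad m^k:K(\cI)^{-k}\xrightarrow{\ \sim\ }K(\cI)^k .
\end{equation}
We claim that
\begin{equation}\label{eq:orth}
I(M_\la^{j,k},M_\la^{j',k'})=0\qquad\text{if }k+k'>0 .
\end{equation}
By \eqref{eq:HL} it suffices to pair vectors $m^af$ and $m^{a'}f'$, where $m^{l+1}f=m^{l'+1}f'=0$, $k=2a-l$ and $k'=2a'-l'$. If $k+k'>0$, then $a+a'>\min(l,l')$. The pairing vanishes because $m$ is self-adjoint.

\textbf{Step 3.} We define $Q$. Let $V=V(\cI)$, let $-\delta$ be the lowest degree in $K(\cI)$, and fix $0\ne y\in K(\cI)^{-\delta}$. By \eqref{eq:HL}, $\delta\ge0$ and $m^{\delta+1}y=0$. Put
\[Q(v,v')=I(v\otimes m^\delta y,\ v'\otimes y).\]
This form is Hermitian. Insert $f=v\otimes m^\delta y$ and $h=v'\otimes y$ in \eqref{eq:Iinv}. By \eqref{eq:orth}, only the $B^{(0)}$-components of $b$ and of $\bar b^\top$ contribute. This gives the invariance in (i), and the rest of (i) holds for degree reasons. Part (ii) follows from \eqref{eq:HL} and the vanishing of odd cohomology.

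\textbf{Step 4.} It remains to prove (iii), which also gives non-degeneracy. Up to sign conventions this is an instance of the generalized Hodge--Riemann relations of \cite{dCM}. Since the dependence of the sign on $\la$ is essential for us, we deduce it from the classical relations.

For $\ep>0$ let $\sigma_\ep$ act on $M_\la^{j,k}$ by $\ep^k$. Put
\[I_\ep(f,h)=I(\sigma_\ep^{-1}f,\sigma_\ep^{-1}h),\qquad
L_\ep=\sigma_\ep(\eta_\la+\ep^{-2}m)\sigma_\ep^{-1}=m+\sum_{r\ge0}\ep^r\eta^{(r)} .\]
The Hodge--Riemann relations for the K\"ahler class $\eta_\la+\ep^{-2}m$ say that
\begin{equation}\label{eq:classical}
(-1)^{(d(\la)-n)/2}I_\ep(L_\ep^nf,f)>0\qquad\text{for }0\ne f\in H^{d(\la)-n}(\overline X_\la)\cap\ker L_\ep^{n+1},\ n\ge0.
\end{equation}
By \eqref{eq:orth}, $I_\ep$ has a limit $I_0$ as $\ep\to0$. The limit is non-degenerate, because $\det\sigma_\ep=1$ by \eqref{eq:HL}. The operator $L_0=\eta^{(0)}+m$ satisfies hard Lefschetz, since it is the raising operator on a sum of tensor products of $\mathfrak{sl}_2$-modules.

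So the kernels in \eqref{eq:classical} vary continuously for $\ep\ge0$, and the forms on them remain non-degenerate at $\ep=0$. Hence \eqref{eq:classical} holds for $\ep=0$. Take $f=v\otimes y$ and $n=j+\delta$. Then $L_0^{n+1}f=0$ and
\[I_0(L_0^nf,f)=\binom{j+\delta}{j}Q(\eta_\la^jv,v),\]
which proves (iii).
\end{proof}

\subsection{Arbitrary orbits}
Recall the functions $d$ and $s$ from \eqref{eq:d} and \eqref{eq:s}.

\begin{theorem}\label{thm:main}
Let $V$ be a simple weight $A$-module, and let $\delta$ be as in Proposition \ref{prop:HR}. Then $V$ is pseudo-unitarizable iff its orbit is symmetric and there is a linear bijection $\Theta:V\to V$ with $\Theta b=(\theta b\theta)\Theta$ for all $b\in B$. In that case $\Theta$ can be normalized so that $\Theta^2=1$, it maps $V_\la^j$ onto $V_{\la^\ast}^j$, and the following hold.
\begin{enumerate}
\item[(i)] The admissible forms on $V$ are the multiples of a non-degenerate Hermitian form $F$. If $\la\ne\la^\ast$, then $V_\la$ and $V_{\la^\ast}$ are isotropic and dual to each other. If $\la=\la^\ast$, then
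\begin{equation}\label{eq:main}
\sig(F|_{V_\la})=s(\la)\sum_j(-1)^{(d(\la)+j-\delta)/2}\,\tr\big(\Theta|_{V_\la^j}\big).
\end{equation}
\item[(ii)] $V$ is unitarizable iff $\la=\la^\ast$ for all $\la\in\Supp(V)$, the Casimir element is diagonalizable on $V$, and one of $\pm\Theta$ acts on every $V_\la$ by the scalar $s(\la)(-1)^{(d(\la)-\delta)/2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that the orbit is symmetric. Let $z$ be the invertible operator on $V$ which acts on $V_\la$ by $z_\la$. By \eqref{eq:key} and Proposition \ref{prop:complete}, the formula $F(v,v')=F_0(zv,v')$ is a bijection between admissible forms $F$ and sesquilinear forms $F_0$ satisfying
\[F_0(bv,v')=F_0(v,b^\dagger v')\qquad\text{for all }b\in B.\]
Such an $F_0$ pairs $V_\la$ only with $V_{\la^\ast}$, so $F_0(v,v')=Q(v,\Theta v')$ for a unique linear map $\Theta$. By Proposition \ref{prop:HR}(i), the condition on $F_0$ is equivalent to $\Theta b=(\theta b\theta)\Theta$. Schur's lemma now gives the existence criterion, and uniqueness up to a scalar.

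Suppose that $\Theta\ne0$ exists. Its homogeneous components are also intertwiners, so $\Theta$ is homogeneous. Its square is a nonzero scalar. Thus $\Theta$ has degree zero, and we may take $\Theta^2=1$.

The form $Q(\Theta v,\Theta v')$ has the same invariance property as $Q$. It therefore equals $cQ$ with $c^2=1$. Since $\Theta\eta_\la=\eta_{\la^\ast}\Theta$ and $d(\la^\ast)=d(\la)$, Proposition \ref{prop:HR}(iii) forces $c=1$. So $\Theta$ is self-adjoint for $Q$, and $F_0$ is Hermitian. As $z_\la^\dagger=z_{\la^\ast}$, the form $F$ is Hermitian too. The assertion about $\la\ne\la^\ast$ is now clear.

Let $\la=\la^\ast$. For $0\le t\le1$, the series $z_\la(tx,tm)$ acts on $V_\la$ by an invertible operator which is self-adjoint for $F_0$. The signature is constant along the resulting path of forms. By Lemma \ref{lem:sign},
\[\sig(F|_{V_\la})=s(\la)\,\sig(F_0|_{V_\la}).\]
By Proposition \ref{prop:HR}, $V_\la$ is a $Q$-orthogonal sum of strings with basis $v,\eta_\la v,\dots,\eta_\la^lv$, where $v\in V_\la^{-l}$ and $\eta_\la^{l+1}v=0$. We can choose the strings so that $\Theta$ acts on each by a sign $\epsilon$.

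On such a string $F_0=\epsilon Q$ has an antidiagonal matrix. Its signature is $0$ if $l$ is odd. If $l$ is even, it is the sign of $\epsilon Q(\eta_\la^lv,v)$, which is $\epsilon(-1)^{(d(\la)-l-\delta)/2}$. In both cases the signature equals
\[\epsilon\sum_{j=-l,\,-l+2,\dots,\,l}(-1)^{(d(\la)+j-\delta)/2}.\]
Summing over the strings gives \eqref{eq:main}.

If $F$ is definite, then no nonzero weight space is isotropic, and the self-adjoint element $C$ is diagonalizable. Assume these two conditions. Then $\eta_\la=0$ on $V_\la$, so $V_\la=V_\la^0$ by Proposition \ref{prop:HR}(ii). Hence $z_\la$ acts by the scalar $z_\la(0)$, and $Q$ is definite on $V_\la$ with sign $(-1)^{(d(\la)-\delta)/2}$. Part (ii) follows from $F(v,v')=z_\la(0)Q(v,\Theta v')$.
\end{proof}

\begin{remark}
Compose a lift of $\theta$ to $G$ with isomorphisms $N_c\simeq N_{\bar c}$. This gives an automorphism of the pair $(H,E)$ which carries $X_\la$ to $X_{\la^\ast}$ and induces $b\mapsto\theta b\theta$. So $V(\cI)$ is pseudo-unitarizable exactly when this automorphism fixes the isomorphism class of $\cI$.
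\end{remark}

\subsection{Real orbits}
For a simple weight module $V$ put $h_\la(q)=\sum_j\dim V_\la^j\,q^j$. Let $n_k(\la)$ be the number of Jordan blocks of size $k$ of the Casimir element on $V_\la$.

\begin{theorem}\label{thm:real}
Every simple weight $A$-module $V$ supported in a real orbit is pseudo-unitarizable. Its Hermitian admissible form is unique up to a real factor, and can be normalized so that for all $\la\in\La^+$
\[
\sig(V_\la)=s(\la)\,i^{\,d(\la)-\delta}\,h_\la(i)=s(\la)\,i^{\,d(\la)-\delta}\sum_{k\ge0}(-1)^kn_{2k+1}(\la).
\]
The form is definite on $V_\la$ iff the Casimir element acts on $V_\la$ by a scalar. The module $V$ is unitarizable iff this holds for all $\la$ and $s(\la)\,i^{\,d(\la)}$ is constant on $\Supp(V)$.
\end{theorem}
\begin{proof}
Here $\theta=1$, so Theorem \ref{thm:main} applies with $\Theta=1$. The strings in its proof are the Jordan blocks of $C$. A block of size $k$ contributes $q^{k-1}+q^{k-3}+\dots+q^{1-k}$ to $h_\la(q)$. At $q=i$ this is $0$ for even $k$ and $(-1)^{(k-1)/2}$ for odd $k$. In particular $|\sig(V_\la)|=\dim V_\la$ iff all blocks have size one. The last statement follows.
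\end{proof}

\begin{remark}
The polynomial $h_\la$ depends only on the pair $(P_\la,E_\la)$. So finitely many polynomials determine all the signatures of $V$.

The theorems also describe the signatures of any weight module of finite length with a non-degenerate Hermitian admissible form. If $U$ is a maximal isotropic submodule, then $U^\perp/U$ has the same signatures and is an orthogonal sum of simple modules.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Generalized Weyl algebras}
Let $G=\C^\times$, $\kappa=0$ and $\Psi=\{x+c_1,\dots,x+c_n\}$. Put $t=\prod_k(x+c_k)$. Then $A$ is the generalized Weyl algebra generated by $x$, $X=u_{-1}$ and $Y=tu_1$, and \eqref{eq:star} gives $X^\ast=Y$. Simple weight modules have one-dimensional weight spaces. If $\la$ is real and $t(\la)\ne0$, then $d(\la+1)=d(\la)$, and $s(\la+1)/s(\la)$ is the sign of $t(\la)$. Thus Theorem \ref{thm:real} gives the signs found for these algebras in \cite[\S\S5.1--5.2]{H1}.

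\subsection{The enveloping algebra of $\mathfrak{gl}_n$}\label{sec:gl}
Let $G=GL_1\times\dots\times GL_{n-1}$, with coordinates $x_{kj}$, $1\le j\le k<n$, on $\tf$. Fix a multiset of complex numbers $x_{n1},\dots,x_{nn}$ which is stable under conjugation. Let $\Psi$ consist of all differences $x_{kj}-x_{k+1,l}$. Then $A$ is the quotient of $U(\mathfrak{gl}_n)$ by the corresponding central character, and $R$ is the Gelfand--Tsetlin subalgebra \cite{Wee,Web}. With $u_{kj}$ the unit shift in $x_{kj}$, the Chevalley generators are
\[
\mathsf E_{k,k+1}=\sum_j\frac{\prod_l(x_{kj}-x_{k-1,l})}{\prod_{l\ne j}(x_{kj}-x_{kl})}\,u_{kj}^{-1},\qquad
\mathsf E_{k+1,k}=-\sum_j\frac{\prod_l(x_{kj}-x_{k+1,l})}{\prod_{l\ne j}(x_{kj}-x_{kl})}\,u_{kj}.
\]
For $\kappa=\sum_{k,j}\kappa_kx_{kj}$, formula \eqref{eq:star} yields
\[\mathsf E_{k+1,k}^\ast=(-1)^{\kappa_k+1}\mathsf E_{k,k+1}.\]
We thus obtain every real form $\mathfrak u(p,q)$ defined by a diagonal Hermitian matrix. The condition on the numbers $x_{nj}$ is necessary for a nonzero admissible form to exist. So Theorem \ref{thm:main} covers all simple Gelfand--Tsetlin modules.

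For integral weights, the polynomials $h_\la$ are coefficients of dual canonical basis vectors \cite{Web}, and \cite{SW} gives an algorithm for them. Theorem \ref{thm:real} turns it into an algorithm for signatures.

\subsection{A singular Verma module}
In Section \ref{sec:gl} take $n=3$, $x_{3j}=0$ and $\kappa_1=\kappa_2=1$, so that the real form is $\mathfrak u(3)$. Let $V$ be the simple Verma module of highest weight $(0,1,2)$. Its highest vector has weight $\la_0=0$, with $d(\la_0)=8$. We normalize the form to be positive on it.

The restriction of $V$ to $\mathfrak{gl}_2$ has a Verma filtration. It shows that the weights of $V$ are
\[(x_{21},x_{22},x_{11})=(-a,-b,-c),\qquad 0\le a\le b,\quad a\le c,\]
with $a,b,c$ integers, and it gives the dimensions in the table below. The last column follows from Theorem \ref{thm:real}; in the last row all Jordan blocks have even size, because $d(\la)-\delta$ is odd.
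\[
\begin{array}{c|c|c|c|c}
&\dim V_\la&d(\la)&s(\la)&\sig(V_\la)\\ \hline
a=b\le c&1&8&(-1)^c&(-1)^c\\
a\le c<b&1&8&(-1)^b&(-1)^b\\
a<b\le c&2&9&(-1)^c&0
\end{array}
\]
Sum over $a+b=p$ with $c$ fixed. The result is $(-1)^{c+p}$ if $\min(c,p)$ is even, and $0$ otherwise. These are the coefficients of $\prod_{\beta>0}(1+e^{-\beta})^{-1}$, the product being over the positive roots of $\mathfrak{gl}_3$. This agrees with Wallach's formula \cite{Wa} for the signatures on the weight spaces of the Cartan subalgebra.

\subsection{Signatures of flag varieties}
Suppose that no $\psi\in\Psi$ is integral on $\La$. For $\mathfrak{gl}_n$ this means that entries in adjacent rows of a tableau never differ by an integer, while each row may be arbitrarily singular. Then $E=0$, and the orbit supports a single simple module. It has $V_\la=H^\bullet(H/P_\la)$ and $\delta=0$.

On a real orbit we get
\[\sig(V_\la)=s(\la)\sum_k(-1)^k\dim H^{2k}(H/P_\la),\]
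which is $s(\la)$ times the topological signature of $H/P_\la$. Let $G$ be a product of general linear groups. A factor $GL_r$ of $H$, on which the coordinates of $\la$ have multiplicities $r_1,\dots,r_p$, contributes $r!/\prod_lr_l!$ to $\dim V_\la$. Its contribution to the topological signature is
\[\lfloor r/2\rfloor!\Big/\prod_l\lfloor r_l/2\rfloor!\]
if at most one $r_l$ is odd, and $0$ otherwise.

For a symmetric orbit which is not real, take $G=GL_{2r}$, $N=0$ and $\la=(\mu+i\mathbf 1,\ \mu-i\mathbf 1)$, where $\mu\in\Z^r$ is dominant and $\mathbf 1=(1,\dots,1)$. Then $H=GL_r\times GL_r$ and $\la=\la^\ast$. We have $V_\la=U\otimes U$ with $U=H^\bullet(GL_r/P_\mu)$, and $\Theta$ exchanges the factors. Formula \eqref{eq:main} gives $\sig(V_\la)=\dim U$, the square root of $\dim V_\la$.

\end{document}
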